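\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A Short Proof of the Strong Law of Large Numbers for Fragmentation Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the strong law of Harris, Knobloch and Kyprianou for the empirical measure of a fragmentation process frozen below a size $\eta\downarrow0$. It rests on one variance bound at a fixed time, treats conservative and dissipative processes together, and needs no $L^p$ assumption. The original statement requires two corrections: the process must be non-lattice, and the test function cannot be an arbitrary measurable one. We give counterexamples, and we also prove two forms of the law for test functions that are merely measurable.
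\end{abstract}

\section{Fragmentation processes}

A fragmentation process describes a unit mass that breaks into pieces, each of which goes on breaking independently of the others. It is a relative of the branching random walk and of the Crump--Mode--Jagers process, with the complication that infinitely many splits may occur in any time interval. Harris, Knobloch and Kyprianou \cite{HKK} gave a strong law of large numbers for the pieces obtained by stopping each fragment once it falls below a small threshold. Our purpose is to prove that law by an elementary argument. We begin with the notation and the standard facts that we need, for which we refer to Chapters 2 and 3 of Bertoin \cite{book}.

Let $\mathcal S$ be the set of sequences $\mathbf s=(s_1,s_2,\dots)$ with $s_1\ge s_2\ge\dots\ge0$ and $\sum_i s_i\le1$. Let $\nu$ be a non-zero measure on $\mathcal S$ with $\nu(s_1=1)=0$ and $\int(1-s_1)\,\nu(d\mathbf s)<\infty$. We consider the homogeneous fragmentation without erosion in which a mass $x$ splits into $x\mathbf s$ at rate $\nu(d\mathbf s)$. It is \emph{conservative} if $\sum_i s_i=1$ for $\nu$-almost every $\mathbf s$, and \emph{dissipative} otherwise.

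As usual, the process is realised as an exchangeable process $\Pi$ of nested partitions of $\mathbb N$, with natural filtration $(\G_t)$. Write $B_i(t)$ for the block of $\Pi(t)$ containing $i$. Its size $|B_i(t)|$ is its asymptotic frequency, which is non-increasing and right-continuous in $t$. Blocks of positive size are called fragments, and $X_1(t)\ge X_2(t)\ge\cdots$ are their sizes at time $t$. All sums below run over positive sizes only.

Put
\[
\Phi(p)=\int_{\mathcal S}\Big(1-\sum_i s_i^{1+p}\Big)\nu(d\mathbf s)\in[-\infty,\infty),\qquad p>-1 .
\]
We make two assumptions.

\medskip
\noindent\textbf{(H1)} There is a $p^*\in(-1,0]$ with $\Phi(p^*)=0$ and, writing $q=1+p^*$,
\[
\mu:=\int_{\mathcal S}\sum_i s_i^{q}\log(1/s_i)\,\nu(d\mathbf s)<\infty .
\]
\noindent\textbf{(H2)} There is no $r\in(0,1)$ such that, for $\nu$-almost every $\mathbf s$, all non-zero $s_i$ are integer powers of $r$.

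\medskip
Here $\mu=\Phi'(p^*+)$, and (H1) follows from assumptions (A1) and (A2) of \cite{HKK}. (We always refer to the arXiv version of that paper.) We do not use its assumption (A3), which in the dissipative case asks that $\int(\sum_i s_i^q)^{p_0}\nu(d\mathbf s)<\infty$ for some $p_0\in(1,2]$. Since $\nu(s_1\le1/2)<\infty$, that condition forces $\nu$ to be finite.

The tagged fragment $\xi_t=-\log|B_1(t)|$ is a driftless, possibly killed, subordinator with Laplace exponent $\Phi$. Thus $e^{-p^*\xi_t}\mathbf 1_{\{\xi_t<\infty\}}$ is a martingale of mean one. Let $\mathbf P$, with expectation $\mathbf E$, be the law of $\xi$ tilted by this martingale. Under $\mathbf P$, the process $\xi$ is a subordinator without drift or killing, with mean $\mu$, Laplace exponent $\Phi(p^*+\cdot)$ and L\'evy measure
\[
m(dy)=e^{-qy}\sum_i\nu(-\log s_i\in dy),\qquad 0<y<\infty .
\]

For $0<\eta\le1$, freeze the block containing $i$ at time $T_\eta(i)=\inf\{t:|B_i(t)|<\eta\}$. The frozen blocks partition $\mathbb N$. Let $\X_\eta=(X_{\eta,j})_j$ be the family of frozen fragments, identified with their sizes, and let $\F_\eta$ be the $\sigma$-field generated by the frozen process. It increases as $\eta$ decreases. We use two properties.

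\medskip
\noindent\textbf{(F)} \emph{Fragmentation property} (see \cite[Definition 3.4 and Lemma 3.14]{book}). Given $\G_t$, the fragments present at time $t$ evolve as independent copies of the whole process, each scaled by its own size. Given $\F_\eta$, the same is true of the fragments of $\X_\eta$, from their freezing times onwards. We mark quantities attached to the $i$-th unscaled copy by a superscript $(i)$.

\medskip
\noindent\textbf{(P)} \emph{Persistence.} If $\zeta\le\eta$, a fragment of $\X_\eta$ of size less than $\zeta$ is also a fragment of $\X_\zeta$. This is immediate from the definition.

\section{Main result}

We study the random measure on $[0,1]$, and its total mass, given by
\[
\rho_\eta=\sum_j X_{\eta,j}^{q}\,\delta_{X_{\eta,j}/\eta},\qquad M_\eta=\sum_j X_{\eta,j}^q .
\]
We write $\la\rho_\eta,f\ra=\int f\,d\rho_\eta$. The limit of $\rho_\eta$ has a random factor and a deterministic one. The random factor is
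\[
\Lambda=\lim_{t\uparrow\infty}\Lambda_t,\qquad\text{where }\Lambda_t=\sum_i X_i(t)^q .
\]
It exists almost surely because $\Lambda_t$ is a non-negative martingale of mean one, by (F) and Lemma \ref{mto} below. In the conservative case $\Lambda=1$. The deterministic factor is the probability measure
\[
\rho(du)=\frac1\mu\left(\int_{\mathcal S}\sum_i s_i^q\,\mathbf 1_{\{s_i<u\}}\,\nu(d\mathbf s)\right)\frac{du}{u},\qquad 0<u<1 .
\]

This measure comes from renewal theory. Let $\tau(x)=\inf\{t:\xi_t>x\}$. For a driftless subordinator with finite mean $\mu$ and non-lattice L\'evy measure $m$, the overshoot $\xi_{\tau(x)}-x$ converges weakly to $\mu^{-1}m((y,\infty))\,dy$ as $x\uparrow\infty$; see \cite{BHS} or \cite[Chapter 5]{Kyp}. By (H1) and (H2) this applies under $\mathbf P$. Substituting $u=e^{-y}$ gives
\begin{equation}\label{renewal}
\lim_{x\uparrow\infty}\mathbf P\big(e^{-(\xi_{\tau(x)}-x)}\in J\big)=\rho(J)\qquad\text{for every interval }J\subseteq[0,1].
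\end{equation}

\begin{theorem}[Strong Law of Large Numbers]\label{main}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{enumerate}
\item[\textup{(i)}] Almost surely, $\rho_\eta\to\Lambda\rho$ weakly as $\eta\downarrow0$. Equivalently, outside a single null set,
\begin{equation}\label{slln}
\lim_{\eta\downarrow0}\la\rho_\eta,f\ra=\Lambda\la\rho,f\ra
\end{equation}
for all bounded measurable $f$ that are continuous $\rho$-almost everywhere.
\item[\textup{(ii)}] Let $f\ge0$ be any bounded measurable function with $\E\la\rho_\eta,f\ra\to\la\rho,f\ra$ as $\eta\downarrow0$. Then \eqref{slln} holds almost surely along each deterministic sequence $(\eta_n)$ such that $\eta_n\le e^{-n^a}$ for some $a>0$ and all large $n$.
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{HKK} is \eqref{slln} divided by $\la\rho,f\ra$. It is stated there without (H2) and for every bounded measurable $f\ge0$. In that generality it is false, as the following examples show.

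\begin{enumerate}
\item \emph{Assumption \textup{(H2)} is needed.} If $\nu$ is a point mass at $(\frac12,\frac12,0,\dots)$, then $\rho_\eta=\delta_{2^{-n}/\eta}$ for $2^{-n}<\eta\le2^{1-n}$. This has no limit.

\item \emph{The condition on the mean in \textup{(ii)} is needed.} If $\nu$ is a point mass at $(\frac23,\frac13,0,\dots)$, then (H2) holds and all sizes are rational. For $f=1+\mathbf 1_{\mathbb Q}$ we have $\la\rho_\eta,f\ra=2$ at every rational $\eta$, whereas $\Lambda\la\rho,f\ra=1$.

\item \emph{No process with $\mathbb P(\Lambda>0)>0$ satisfies \eqref{slln} for all bounded measurable $f$.} Let $A\subset(0,\infty)$ be a dense $G_\delta$ set of Lebesgue measure zero containing $1$. Put $f=\mathbf 1_{[0,1]\setminus A}$, so that $\la\rho,f\ra=1$. Fix an outcome, and let $C$ be the countable set of sizes that occur in $\X_\zeta$ for some rational $\zeta$. By (P), every size in $\X_\eta$ lies in $C\cup\{\eta\}$. By Baire's theorem, there is a dense set of $\eta$ such that $x/\eta\in A$ for all $x\in C$. For these $\eta$ we have $\la\rho_\eta,f\ra=0$, so \eqref{slln} fails on $\{\Lambda>0\}$.
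\end{enumerate}

The discrepancy comes from two steps in \cite{HKK}. The renewal theorem is applied to all bounded measurable functions, and such a function is approximated from below by continuous ones. The latter is possible only for lower semicontinuous functions. Part (ii) contains what the argument of \cite{HKK} gives for measurable $f$ once the mean is known to converge, namely the case $\eta_n=e^{-n\delta}$. Moreover, \eqref{slln} does hold for every bounded measurable $f$ in the following averaged sense.

\begin{corollary}\label{meas}
Assume \textup{(H1)} and \textup{(H2)}. Almost surely, for all bounded measurable $f\ge0$,
\[
\lim_{\eta\downarrow0}\int_{\eta/2}^{\eta}\big|\la\rho_\zeta,f\ra-\Lambda\la\rho,f\ra\big|\,\frac{d\zeta}{\zeta}=0 .
\]
\end{corollary}

The measure $\rho_\eta$ was studied by Bertoin and Mart\'inez \cite{BM}, who proved $L^2$ convergence in the conservative case. For finite $\nu$, almost sure convergence falls within the theory of Nerman \cite{Ner}, under a regularity condition on the reproduction law. The proof in \cite{HKK} conditions on an earlier stopping line and treats the conservative and dissipative cases separately. It uses a spine decomposition, $L^p$ estimates, the $L^1$ convergence of additive martingales and the speed of the largest fragment. Knobloch \cite{Kno} later approached the result through a general limit theorem for random characteristics.

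Our proof uses none of these tools. To reach the level $\eta\approx e^{-k^4}$ we condition at the fixed time $k$. This is late enough for a variance to be exponentially small. It is also early enough for Markov's inequality to show that almost all the weight is still far above $\eta$. We need only a lower bound, so we may truncate, and this removes the need for higher moments.

Several ingredients are borrowed. Passing from a sequence to the continuum by (P), and from lower bounds to limits by the total mass, is done in \cite{HKK}, following Asmussen and Hering \cite{AH}. Lower bounds by truncation are used by Nerman \cite{Ner}. Conditioning at a time that is a small power of the target goes back to Asmussen and Kaplan \cite{AK}. Lemmas \ref{mto} and \ref{mass} are variants of Lemmas 2 and 1 of \cite{HKK}, and we prove them in full.

As observed in \cite{HKK}, the result extends to self-similar fragmentations. One of index $\alpha$ is obtained from the homogeneous process with the same $\nu$ by the time change $\int_0^t|B_i(s)|^{-\alpha}ds$ along each line of descent \cite{ss}. Before $T_\eta(i)$ the integrand is bounded away from $0$ and $\infty$, so both processes have the same $\X_\eta$.

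\begin{corollary}
Theorem \ref{main} and Corollary \ref{meas} hold for self-similar fragmentations without erosion, of any index, with $\Lambda=\lim_{\eta\downarrow0}M_\eta$.
\end{corollary}

Section \ref{prelim} contains two lemmas and the lower bound. Section \ref{proof} deduces the theorem.

\section{Preliminary results}\label{prelim}

Only (H1) is used in this section. We start with the many-to-one formula.

\begin{lemma}\label{mto}
For measurable $g\ge0$, $t\ge0$ and $\eta=e^{-x}\le1$,
\[
\E\sum_i X_i(t)^q g(X_i(t))=\mathbf E\,g(e^{-\xi_t}),\qquad
\E\sum_j X_{\eta,j}^q\, g(X_{\eta,j})=\mathbf E\,g(e^{-\xi_{\tau(x)}}).
\]
In particular $\E\Lambda_t=\E M_\eta=1$.
\end{lemma}

\begin{proof}
The freezing rule ignores labels, so the frozen partition is exchangeable, as is $\Pi(t)$. In an exchangeable partition, the block containing $1$ is a size-biased pick \cite[Proposition 2.8]{book}. The two left-hand sides therefore equal $\E[e^{-p^*\xi_T}g(e^{-\xi_T});\,\xi_T<\infty]$, with $T=t$ and $T=\tau(x)$ respectively. The stopping time $T$ is finite under both laws, so by optional stopping this is $\mathbf E\,g(e^{-\xi_T})$.
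\end{proof}

Next we control the total mass. In the conservative case $M_\eta=\Lambda=1$ and the following lemma is trivial.

\begin{lemma}\label{mass}
\textup{(a)} If $\E\Lambda>0$, the family $(M_\eta)$ is uniformly integrable.

\noindent\textup{(b)} Almost surely, $\limsup_{\eta\downarrow0}M_\eta\le\Lambda$.
\end{lemma}

\begin{proof}
(a) Keep in $\Lambda_t$ only the descendants of $\X_\eta$, and let $t\uparrow\infty$. By (F) and Fatou's lemma, $\Lambda\ge\sum_jX_{\eta,j}^q\Lambda^{(j)}$. Hence $M_\eta\le\E(\Lambda\mid\F_\eta)/\E\Lambda$, and the right-hand side is uniformly integrable.

(b) By (F), (P) and $\E M_\zeta=1$, the process $M_\eta$ is a non-negative martingale as $\eta$ decreases. It therefore has an integrable limit $M$ as $\eta\downarrow0$ through the rationals. Applying (F) at time $t$ gives
\[
\E(M_\eta\mid\G_t)\ \ge\sum_{i:\,X_i(t)\ge\eta}X_i(t)^q\ \uparrow\ \Lambda_t\qquad\text{as }\eta\downarrow0 .
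\]
Both $\E(M_\eta\mid\G_t)$ and $\Lambda_t$ have mean one, so $\E(M_\eta\mid\G_t)\to\Lambda_t$ in $L^1$. Fatou's lemma gives $\E(M\mid\G_t)\le\Lambda_t$, and letting $t\uparrow\infty$ yields $M\le\Lambda$.

It remains to include irrational $\eta$. As $\zeta\uparrow\eta$ we have $T_\zeta(i)\downarrow T_\eta(i)$, and so $|B_i(T_\zeta(i))|\to|B_i(T_\eta(i))|$. Choose one integer $i$ in each fragment of $\X_\eta$. These integers lie in distinct blocks at level $\zeta$, so Fatou's lemma gives $M_\eta\le\liminf_{\zeta\uparrow\eta}M_\zeta$ for every $\eta$. Thus $\limsup_{\eta\downarrow0}M_\eta\le M$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{lower}
Let $f:[0,1]\to[0,1]$ be measurable, and put $\ell=\liminf_{\eta\downarrow0}\E\la\rho_\eta,f\ra$. If $\eta_n\le e^{-n^a}$ for some $a>0$ and all large $n$, then
\[
\liminf_{n\to\infty}\la\rho_{\eta_n},f\ra\ge\ell\Lambda\qquad\text{almost surely.}
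\]
\end{proposition}

\begin{proof}
There is nothing to prove if $\Lambda=0$ almost surely, so assume $\E\Lambda>0$. For integers $k\ge1$ let $I_k=\{i:X_i(k)\ge e^{-k^3}\}$. By Lemma \ref{mto} and Markov's inequality,
\[
\E\sum_{i\notin I_k}X_i(k)^q=\mathbf P(\xi_k>k^3)\le\mu/k^2 .
\]
This is summable in $k$, so
\begin{equation}\label{weight}
\sum_{i\in I_k}X_i(k)^q\longrightarrow\Lambda\qquad\text{almost surely.}
\end{equation}

Now take $k=k(n)=\lfloor n^{a/4}\rfloor$, with $n$ large enough that $\eta_n\le e^{-k^4}$. For $i\in I_k$ put $\zeta_i=\eta_n/X_i(k)$, so that $\zeta_i\le e^{k^3-k^4}\le1$. By (F), the descendants of the $i$-th fragment at time $k$ contribute $X_i(k)^q\la\rho^{(i)}_{\zeta_i},f\ra$ to $\la\rho_{\eta_n},f\ra$. Therefore
\[
\la\rho_{\eta_n},f\ra\ \ge\ S_n:=\sum_{i\in I_k}X_i(k)^q\,\big(\la\rho^{(i)}_{\zeta_i},f\ra\wedge k\big).
\]
Given $\G_k$, the terms of $S_n$ are independent and the $i$-th lies in $[0,kX_i(k)^q]$. By Lemma \ref{mto} again,
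\[
\E\big[(S_n-\E(S_n\mid\G_k))^2\big]\le k^2\,\E\sum_iX_i(k)^{2q}=k^2\,\mathbf E\,e^{-q\xi_k}=k^2e^{-k\Phi(p^*+q)} .
\]
Since $\Phi(p^*+q)>0$, this is summable in $n$. Hence $S_n-\E(S_n\mid\G_k)\to0$ almost surely.

Finally,
\[
\E(S_n\mid\G_k)\ge\ell_k\sum_{i\in I_k}X_i(k)^q,\qquad\text{where }\ 
\ell_k=\inf_{\zeta\le e^{k^3-k^4}}\E\big(\la\rho_\zeta,f\ra\wedge k\big).
\]
Because $\la\rho_\zeta,f\ra\le M_\zeta$, truncation lowers each mean by at most $\sup_\zeta\E(M_\zeta-k)^+$. This tends to $0$ by Lemma \ref{mass}(a), so $\ell_k\to\ell$. The result now follows from \eqref{weight}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

(i) Take $\eta_n=e^{-\sqrt n}$, and note that $\eta_{n+1}/\eta_n\to1$. By Lemma \ref{mto} and \eqref{renewal}, $\E\rho_\eta(J)\to\rho(J)$ for every interval $J$. Proposition \ref{lower} thus shows that, outside a single null set,
\[
\liminf_{n\to\infty}\rho_{\eta_n}(J)\ge\Lambda\rho(J)
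\]
for all intervals $J$ with rational endpoints.

Let $(b,c)\subseteq(0,1)$, and let $J$ be such an interval whose closure lies in $(b,c)$. Suppose that $\eta_{n+1}<\eta\le\eta_n$, with $n$ so large that $\eta_nJ\subseteq(b\eta_n,c\eta_{n+1})$. A fragment of $\X_{\eta_n}$ with size in $\eta_nJ$ then has size in $(b\eta,c\eta)$, and by (P) it belongs to $\X_\eta$. So $\rho_\eta((b,c))\ge\rho_{\eta_n}(J)$. Letting $\eta\downarrow0$ and then $J\uparrow(b,c)$, we obtain
\[
\liminf_{\eta\downarrow0}\rho_\eta(G)\ge\Lambda\rho(G)
\]
for $G=(b,c)$. This extends to every open subset $G$ of $[0,1]$, since $G\cap(0,1)$ is a countable disjoint union of open intervals and $\rho(\{0,1\})=0$. Taking $G=[0,1]$ and using Lemma \ref{mass}(b) gives $M_\eta\to\Lambda$. The portmanteau theorem now gives (i).

\medskip
(ii) We may assume $f\le1$. Apply Proposition \ref{lower} to $f$ and to $1-f$. The two lower bounds add up to $\Lambda$, while $\la\rho_{\eta_n},f\ra+\la\rho_{\eta_n},1-f\ra=M_{\eta_n}\to\Lambda$. Hence both lower bounds are limits. \hfill$\square$

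\begin{proof}[Proof of Corollary \ref{meas}]
Fix an outcome for which (i) holds, and assume $f\le1$. Let $b=2^{-1/N}$ with $N\ge2$, and let $J=(1-b,b)$. Take a continuous $g:[0,1]\to[0,1]$ and put $h=|f-g|$. Then
\[
D(\zeta):=\big|\la\rho_\zeta,f\ra-\Lambda\la\rho,f\ra\big|\le\big|\la\rho_\zeta,g\ra-\Lambda\la\rho,g\ra\big|+\rho_\zeta(J^c)+\la\rho_\zeta,h\mathbf 1_J\ra+\Lambda\la\rho,h\ra .
\]
As $\zeta\downarrow0$, the first two terms tend to $0$ and $\Lambda\rho(J^c)$ respectively. For $b\eta\le\zeta\le\eta$, every fragment counted in the third term is smaller than $b\eta$, so it belongs to $\X_{b\eta}$ by (P). Integrating fragment by fragment,
\[
\int_{b\eta}^\eta\la\rho_\zeta,h\mathbf 1_J\ra\,\frac{d\zeta}\zeta\le M_{b\eta}\int_Jh(u)\,\frac{du}u .
\]
Let $\eta\downarrow0$, and then let $g\to f$ in Lebesgue measure. This gives
\[
\limsup_{\eta\downarrow0}\int_{b\eta}^\eta D(\zeta)\,\frac{d\zeta}\zeta\le\Lambda\rho(J^c)\,\frac{\log2}{N}.
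\]
The interval $[\eta/2,\eta]$ consists of $N$ such windows, and $\rho(J^c)\to0$ as $N\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Asmussen and H. Hering. Strong limit theorems for general supercritical branching processes with applications to branching diffusions. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{36} (1976), 195--212.

\bibitem{AK} S. Asmussen and N. Kaplan. Branching random walks I. \emph{Stochastic Process. Appl.} \textbf{4} (1976), 1--13.

\bibitem{ss} J. Bertoin. Self-similar fragmentations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{38} (2002), 319--340.

\bibitem{book} J. Bertoin. \emph{Random Fragmentation and Coagulation Processes}. Cambridge University Press, 2006.

\bibitem{BHS} J. Bertoin, K. van Harn and F. W. Steutel. Renewal theory and level passage by subordinators. \emph{Statist. Probab. Lett.} \textbf{45} (1999), 65--69.

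\bibitem{BM} J. Bertoin and S. Mart\'inez. Fragmentation energy. \emph{Adv. in Appl. Probab.} \textbf{37} (2005), 553--570.

\bibitem{HKK} S. C. Harris, R. Knobloch and A. E. Kyprianou. Strong law of large numbers for fragmentation processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{46} (2010), 119--134. arXiv:0809.2958.

\bibitem{Kno} R. Knobloch. Asymptotic properties of the process counted with a random characteristic in the context of fragmentation processes. arXiv:1203.4212 (2012).

\bibitem{Kyp} A. E. Kyprianou. \emph{Fluctuations of L\'evy Processes with Applications}, second edition. Springer, 2014.

\bibitem{Ner} O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{57} (1981), 365--395.

\end{thebibliography}

\end{document}
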